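\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hscale=0.7,vscale=0.75,centering]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exa}[Thm]{Example}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Question}[Thm]{Question}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\csf}{csf}
\DeclareMathOperator{\LLT}{LLT}
\DeclareMathOperator{\asc}{asc}
\newcommand{\m}{\mathbf{m}}
\newcommand{\A}{\mathcal{A}}

\title{A short proof of the increasing forest expansions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Abreu and Nigro expanded the chromatic quasisymmetric function and the unicellular LLT polynomial of an indifference graph as sums over increasing spanning forests. We deduce both expansions from one identity in $q$-commuting variables, proved by induction on the number of vertices. The argument starts from the definitions. It does not use the modular law, plethysm, or the symmetry of the two functions.
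\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The cycle index of the symmetric group is computed by the classical identity
\begin{equation}\label{eq:cycleindex}
n!\,h_n=\sum_{\sigma\in S_n}p_{\lambda(\sigma)},
\end{equation}
where $\lambda(\sigma)$ is the cycle type of $\sigma$. Up to the involution $\omega$, the left-hand side is the chromatic symmetric function \cite{Sta95} of the complete graph. An extension of \eqref{eq:cycleindex} to indifference graphs goes back to Stanley and Stembridge \cite{SS93}, and Abreu and Nigro \cite{AN} found two $q$-analogues of that extension. This note gives a short proof of both.

Let $G$ be a graph on $[n]=\{1,\ldots,n\}$, and write $i\sim j$ when $\{i,j\}$ is an edge. Throughout, $G$ is an \emph{indifference graph}, that is,
\begin{equation}\label{eq:indiff}
i<k<j\ \text{ and }\ i\sim j\qquad\Longrightarrow\qquad i\sim k\ \text{ and }\ k\sim j.
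\end{equation}
Its \emph{Hessenberg function} $\m$ sends $i$ to the largest among $i$ and its neighbors. For a coloring $\kappa\colon[n]\to\{1,2,\ldots\}$, put $x_\kappa=\prod_v x_{\kappa(v)}$, and let $\asc(\kappa)$ count the edges $\{i,j\}$ with $i<j$ and $\kappa(i)<\kappa(j)$. The chromatic quasisymmetric function \cite{SW16} and the unicellular LLT polynomial \cite{LLT97,CM18} are
\[
\csf_q(G)=\sum_{\kappa\text{ proper}}q^{\asc(\kappa)}x_\kappa,
\qquad
\LLT(G)=\sum_{\kappa}q^{\asc(\kappa)}x_\kappa .
\]

If $w$ is a word of distinct vertices, let $\inv_G(w)$ count the edges whose ends both occur in $w$, the larger one first. Given $\sigma\in S_n$, write each cycle starting from its least element, list the cycles by increasing least element, and concatenate them into a word $\sigma^c$. Set $\wt_G(\sigma)=\inv_G(\sigma^c)$. We write $\sigma\le\m$ when $\sigma(i)\le\m(i)$ for all $i$. Finally, with $[k]_q=1+q+\cdots+q^{k-1}$, the symmetric functions $\rho_k$ are determined by
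\begin{equation}\label{eq:rho}
[k]_q\,h_k=\sum_{i=1}^k h_{k-i}\,\rho_i\qquad(k\ge1),
\end{equation}
and $\rho_\lambda=\prod_i\rho_{\lambda_i}$. The two formulas are the following.

\begin{Thm}[{\cite[Theorem 1.1]{AN}}]\label{thm:csf}
Every indifference graph $G$ satisfies
\[
\omega(\csf_q(G))=\sum_{\sigma\le\m}q^{\wt_G(\sigma)}\rho_{\lambda(\sigma)}.
\]
\end{Thm}

\begin{Thm}[{\cite[Theorem 1.2]{AN}}]\label{thm:llt}
Every indifference graph $G$ satisfies
\[
\LLT(G)=\sum_{\sigma\le\m}(q-1)^{n-\ell(\lambda(\sigma))}q^{\wt_G(\sigma)}e_{\lambda(\sigma)}.
\]
\end{Thm}

Thus the same polynomial $c_\lambda(G)\in\mathbb N[q]$ is the coefficient of $\rho_\lambda$ in the first formula and of $(q-1)^{n-\ell(\lambda)}e_\lambda$ in the second. In particular, $\LLT(G)$ becomes $e$-positive when $q$ is replaced by $q+1$. Both sums can also be taken over increasing spanning forests (Remark \ref{rem:forests}).

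The original proof checks the modular law for the right-hand sides case by case and evaluates them on complete graphs. It then invokes the theorem of \cite{ANmod} that a multiplicative function obeying the modular law is determined by these values. Theorem \ref{thm:llt} is equivalent, by the proof of \cite[Corollary 4.2]{AN}, to the unicellular case of the orientation formula of Alexandersson and Sulzgruber \cite{AS22}, which they proved with another determining system of linear relations. Alexandersson and Dai \cite{AD26} recently reproved and refined that formula by means of a connectivity theorem for flips of orientations. These two papers also cover vertical-strip LLT polynomials, which we do not treat. To pass from $\LLT$ to $\csf_q$ one has the plethystic relation of Carlsson and Mellit \cite{CM18}; this is how Tom \cite{Tom25} obtains his signed forest formula.

Our setting is borrowed. Extracting a symmetric function from a product of noncommutative generating series is the method of Fomin and Greene \cite{FG98}. It was adapted to $\csf_q$ by Hwang \cite{Hwa24} and by Blasiak, Eriksson, Pylyavskyy and Siegl \cite{BEPS25}. Up to normalization, our algebra is the square-free part of the quantum torus that appears in this role in \cite[Section 2]{Ope26}. To our knowledge, what is new is the factorization in Proposition \ref{prop:main} and its proof.

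The idea is to attach to each power series $f(t)$ a product $\Phi(f)$, with one factor for each vertex, that enumerates the permutations $\sigma\le\m$. We show that adding a color class with variable $z$ multiplies $f$ by $1+zt$. After $N$ colors, $f$ has become $\prod_{i\le N}(1+x_it)=\sum_ke_kt^k$, which gives Theorem \ref{thm:llt}. For an independent color class the factor is $(1+qzt)/(1+zt)$, which gives Theorem \ref{thm:csf}.

\section{Preliminaries}

\subsection{Symmetric functions}
Let $h(t)=\sum_{k\ge0}h_kt^k$. Multiplying \eqref{eq:rho} by $(q-1)t^k$ and summing over $k$ gives $h(qt)-h(t)=(q-1)h(t)\sum_{k\ge1}\rho_kt^k$. Divide by $h(t)$ and apply $\omega$, which sends $h(t)$ to $\prod_i(1+x_it)$. The result is
\begin{equation}\label{eq:rhogf}
\prod_i\frac{1+qx_it}{1+x_it}=1+(q-1)\sum_{k\ge1}\omega(\rho_k)\,t^k.
\end{equation}

\subsection{The algebra of a graph}
Let $R$ be a commutative $\mathbb Z[q]$-algebra. For disjoint $S,T\subseteq[n]$, let $\inv(S,T)$ count the pairs $(i,j)\in S\times T$ with $i>j$ and $i\sim j$. Let $\A$ be the free $R$-module with basis $\{u_S\}_{S\subseteq[n]}$ and product
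\[
u_Su_T=\begin{cases}q^{\inv(S,T)}\,u_{S\cup T}&\text{if }S\cap T=\emptyset,\\ 0&\text{otherwise.}\end{cases}
\]
The product is associative because $\inv$ is additive in each argument, and its unit is $u_\emptyset$. Write $u_v=u_{\{v\}}$, and $u_w=u_{w_1}\cdots u_{w_k}$ for a word $w$. If $w$ lists the elements of $S$ once each, then $u_w=q^{\inv_G(w)}u_S$.

We have $u_vau_v=0$ for all $a\in\A$. Hence, for $z\in R$, the inverse of $1+zu_v$ is $1-zu_v$, and
\begin{equation}\label{eq:conj}
(1+zu_v)\,a\,(1+zu_v)^{-1}=a+z\,\partial_va,\qquad\text{where }\partial_va=u_va-au_v.
\end{equation}

Colorings are encoded by the elements
\[
E(z)=\sum_{S\subseteq[n]}z^{|S|}u_S=(1+zu_1)\cdots(1+zu_n),
\qquad
I(z)=\sum_{S\text{ independent}}z^{|S|}u_S.
\]
Denote by $\langle a\rangle$ the coefficient of $u_{[n]}$ in $a$. If $S_1,\ldots,S_N$ are the color classes of $\kappa$, then $u_{S_N}\cdots u_{S_1}=q^{\asc(\kappa)}u_{[n]}$. So, in the variables $x_1,\ldots,x_N$,
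\begin{equation}\label{eq:colorings}
\LLT(G)=\langle E(x_N)\cdots E(x_1)\rangle,
\qquad
\csf_q(G)=\langle I(x_N)\cdots I(x_1)\rangle.
\end{equation}

\subsection{Cycles and increasing trees}
Call a word $j_1\cdots j_k$ of distinct vertices a \emph{$G$-cycle with root $j_1$} if $j_1$ is its least letter and $j_l\sim j_{l+1}$ whenever $j_l<j_{l+1}$. The condition $\sigma\le\m$ says that $i\sim\sigma(i)$ whenever $i<\sigma(i)$. It therefore holds exactly when every cycle of $\sigma$, read from its least element, is a $G$-cycle. The next lemma is a standard insertion argument (compare \cite[Remark 2.5]{AN}).

\begin{Lem}\label{lem:insert}
Let $B$ be a nonempty set of vertices, and let $v>\max B$ have $d$ neighbors in $B$. The $G$-cycles on $B\cup\{v\}$ are obtained, once each, by inserting $v$ into a $G$-cycle $\tau$ on $B$ directly after one of these neighbors. For fixed $\tau$, the $d$ insertions increase $\inv_G$ by $0,1,\ldots,d-1$.
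\end{Lem}

\begin{proof}
Such an insertion creates only one new increasing step, and that step is an edge. Conversely, in a $G$-cycle on $B\cup\{v\}$ the letter $v$ is preceded by a neighbor $a$. Deleting $v$ creates an increasing step only if $v$ is followed by some $b$ with $a<b<v$, and then $a\sim b$ by \eqref{eq:indiff}. Finally, the new inversions come from the neighbors of $v$ to its right.
\end{proof}

\begin{Rem}\label{rem:forests}
Let $d_B(v)$ be the number of neighbors of $v$ in $B$ that are smaller than $v$. By the lemma, the sum of $q^{\inv_G(\tau)}$ over the $G$-cycles $\tau$ on $B$ is $\prod_{v\in B\setminus\{\min B\}}[d_B(v)]_q$.

An \emph{increasing tree} on $B$ joins each $v\in B\setminus\{\min B\}$ to one of those $d_B(v)$ neighbors. Its weight in \cite{AN} is the sum, over its edges, of the number of elements of $B$ strictly between the two ends. By \eqref{eq:indiff}, the available neighbors are the $d_B(v)$ elements of $B$ just below $v$, so these trees are enumerated by the same product. For blocks $B_1,\ldots,B_\ell$ ordered by their minima, the weights of a permutation and of a forest both add $\sum_{a<b}\inv(B_a,B_b)$ to the weights of the blocks. Hence Theorems \ref{thm:csf} and \ref{thm:llt} are equivalent to their versions for increasing spanning forests.
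\end{Rem}

\section{The product of rooted cycles}

In this section we introduce the product $\Phi(f)$ and compute the effect of multiplying it by $E(z)$.

\begin{Def}
For $r\in[n]$ and $k\ge1$, let $W_{r,k}=(q-1)^{k-1}\sum_\tau u_\tau$, where $\tau$ ranges over the $G$-cycles with root $r$ and $k$ letters. For $f=1+f_1t+f_2t^2+\cdots\in R[[t]]$, put
\[
T_r(f)=1+\sum_{k\ge1}f_kW_{r,k},
\qquad
\Phi(f)=T_1(f)\,T_2(f)\cdots T_n(f).
\]
\end{Def}

The sums are finite, and $\Phi(1)=1$. A term in the expansion of $\Phi(f)$ is a list of $G$-cycles with increasing roots. It contributes to $u_{[n]}$ only if the cycles partition $[n]$, that is, only if they are the cycles of some $\sigma\le\m$. Their concatenation is then $\sigma^c$. Writing $f_\lambda=\prod_if_{\lambda_i}$, we get
\begin{equation}\label{eq:coefficient}
\langle\Phi(f)\rangle=\sum_{\sigma\le\m}(q-1)^{n-\ell(\lambda(\sigma))}q^{\wt_G(\sigma)}f_{\lambda(\sigma)}.
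\end{equation}

\begin{Exa}
For the triangle, $\Phi(f)$ is the product of
\[
T_1(f)=1+f_1u_1+(q-1)f_2(u_1u_2+u_1u_3)+(q-1)^2f_3(u_1u_2u_3+u_1u_3u_2),
\]
$T_2(f)=1+f_1u_2+(q-1)f_2u_2u_3$ and $T_3(f)=1+f_1u_3$. Therefore
\[
\langle\Phi(f)\rangle=f_1^3+(q-1)(q+2)f_2f_1+(q-1)^2(q+1)f_3.
\]
\end{Exa}

We will argue by deleting the vertex $1$. The remaining graph is an indifference graph whose algebra is spanned by the $u_S$ with $1\notin S$. Its analogues of $E$ and $\Phi$ are
\[
E'(z)=(1+zu_2)\cdots(1+zu_n),\qquad \Phi'(f)=T_2(f)\cdots T_n(f).
\]
Let $z$ and $s$ be indeterminates, adjoined to $R$, and let $\gamma_z(a)=E'(z)\,a\,E'(z)^{-1}$. Since $E'(-s)^{-1}=(1+su_n)\cdots(1+su_2)$, Equation \eqref{eq:conj} gives
\begin{equation}\label{eq:gamma}
\gamma_z=(1+z\partial_2)\cdots(1+z\partial_n),
\qquad
\gamma_{-s}^{-1}=(1+s\partial_n)\cdots(1+s\partial_2).
\end{equation}
Abbreviate $W_k=W_{1,k}$, so that $W_1=u_1$, and put $W(s)=\sum_{k\ge1}s^{k-1}W_k$.

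\begin{Prop}\label{prop:orders}
The operators \eqref{eq:gamma} act on $u_1$ as follows.
\begin{enumerate}
\item $\gamma_{-s}^{-1}(u_1)=W(s)$.
\item $\gamma_z(u_1)$ has degree at most one in $z$.
\end{enumerate}
\end{Prop}

\begin{proof}
(1) Let $\tau$ be a $G$-cycle whose letters are smaller than $v$, with $d$ of them neighbors of $v$. Then $u_vu_\tau=q^du_\tau u_v$, so
\[
\partial_vu_\tau=(q^d-1)\,u_\tau u_v=(q-1)\sum_{\tau'}u_{\tau'},
\]
where $\tau'$ ranges over the $d$ insertions of Lemma \ref{lem:insert}. Applying $1+s\partial_2,\ldots,1+s\partial_n$ in turn to $u_1$ therefore produces every $G$-cycle with root $1$ once, with a factor $s(q-1)$ for each inserted letter.

(2) By \eqref{eq:gamma}, it suffices to show that $\partial_i\partial_ju_1=0$ for $1<i<j$. If $1\not\sim j$, then $\partial_ju_1=0$. If $1\sim j$, then $\partial_ju_1=(q-1)u_1u_j$, and $1\sim i\sim j$ by \eqref{eq:indiff}. In this case $u_iu_1u_j=q\,u_{\{1,i,j\}}=u_1u_ju_i$, so $\partial_i(u_1u_j)=0$.
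\end{proof}

\begin{Prop}\label{prop:main}
For all $z\in R$ and $f\in1+tR[[t]]$,
\[
E(z)\,\Phi(f)=\Phi\bigl((1+zt)f\bigr).
\]
\end{Prop}

\begin{proof}
We use induction on $n$, for all $R$ at once. For $n=0$ both sides equal $1$. Let $n\ge1$. We may take $z$ to be an indeterminate and specialize it afterwards.

The induction hypothesis and $\Phi'(1)=1$ give
\[
E'(z)E'(-s)=\Phi'\bigl((1+zt)(1-st)\bigr)=E'(-s)E'(z).
\]
So $\gamma_z$ commutes with $\gamma_{-s}$, and Proposition \ref{prop:orders}(1) yields
\[
\gamma_z(W(s))=\gamma_{-s}^{-1}\bigl(\gamma_z(u_1)\bigr).
\]
By Proposition \ref{prop:orders}(2), the right-hand side has degree at most one in $z$. Its value at $z=0$ is $W(s)$, and its value at $z=-s$ is $u_1$. It is therefore equal to $W(s)+z\,(W(s)-u_1)/s$. Comparing coefficients of $s^{k-1}$, we find
\[
\gamma_z(W_k)=W_k+zW_{k+1}\qquad(k\ge1).
\]
Every term of $W_k$ contains $u_1$, so $u_1W_k=0$. Hence
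\[
(1+zu_1)\,\gamma_z(T_1(f))=1+zW_1+\sum_{k\ge1}f_k\,(W_k+zW_{k+1})=T_1\bigl((1+zt)f\bigr).
\]
Using the induction hypothesis once more, we conclude that
\begin{align*}
E(z)\,\Phi(f)&=(1+zu_1)\,E'(z)\,T_1(f)\,\Phi'(f)\\
&=(1+zu_1)\,\gamma_z(T_1(f))\cdot E'(z)\,\Phi'(f)\\
&=T_1\bigl((1+zt)f\bigr)\,\Phi'\bigl((1+zt)f\bigr).\qedhere
\end{align*}
\end{proof}

\begin{Rem}
The proposition implies that the elements $E(z)$ commute with one another. This consequence is an instance of a theorem of Kirillov and of Blasiak and Fomin; see \cite[Corollary 1.3]{BF18}. Our relation $\partial_i\partial_ju_1=0$ is their hypothesis that the first two elementary symmetric functions of $u_1,u_i,u_j$ commute.
\end{Rem}

\section{Application to LLT polynomials and the chromatic quasisymmetric function}

It is enough to prove the two theorems in $N$ variables for every $N$, so we take $R=\mathbb Z[q,x_1,\ldots,x_N]$.

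\begin{proof}[Proof of Theorem \ref{thm:llt}]
Starting from $\Phi(1)=1$ and applying Proposition \ref{prop:main} $N$ times, we get
\[
E(x_N)\cdots E(x_1)=\Phi\Bigl(\prod_{i=1}^N(1+x_it)\Bigr)=\Phi(1+e_1t+e_2t^2+\cdots).
\]
Now take the coefficient of $u_{[n]}$ and use \eqref{eq:colorings} and \eqref{eq:coefficient}.
\end{proof}

For proper colorings we need one more identity. It is a one-variable form of the relation in \cite{CM18}.

\begin{Lem}\label{lem:independent}
For all $z\in R$ we have $I((q-1)z)\,E(z)=E(qz)$.
\end{Lem}

\begin{proof}
The coefficient of $u_S$ on the left is $z^{|S|}a(S)$, where
\[
a(S)=\sum_{J\subseteq S\text{ independent}}(q-1)^{|J|}q^{\inv(J,S\setminus J)}.
\]
We must show that $a(S)=q^{|S|}$, which is clear for $S=\emptyset$. Otherwise let $r=\min S$, and group the sets $J$ according to $J'=J\setminus\{r\}$. The neighbors of $r$ in $S$ form a clique by \eqref{eq:indiff}, so $J'$ contains at most one of them.

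If $J'$ contains one, then $J=J'$ and $r$ lies in exactly one inversion, which contributes a factor $q$. If $J'$ contains none, then $J$ is $J'$ or $J'\cup\{r\}$ and $r$ lies in no inversion, so the two choices contribute $1+(q-1)=q$. Hence $a(S)=q\,a(S\setminus\{r\})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:csf}]
Given $f\in1+tR[[t]]$ and $z\in R$, put $g=f/(1+zt)$. Proposition \ref{prop:main} and Lemma \ref{lem:independent} give
\[
I((q-1)z)\,\Phi(f)=I((q-1)z)\,E(z)\,\Phi(g)=E(qz)\,\Phi(g)=\Phi\Bigl(\frac{1+qzt}{1+zt}\,f\Bigr).
\]
Applying this $N$ times and using \eqref{eq:rhogf}, we get
\[
I((q-1)x_N)\cdots I((q-1)x_1)=\Phi\Bigl(1+(q-1)\sum_{k\ge1}\omega(\rho_k)\,t^k\Bigr).
\]
Since $\csf_q(G)$ is homogeneous of degree $n$, Equations \eqref{eq:colorings} and \eqref{eq:coefficient} show that the coefficients of $u_{[n]}$ on the two sides are
\[
(q-1)^n\csf_q(G)\qquad\text{and}\qquad(q-1)^n\sum_{\sigma\le\m}q^{\wt_G(\sigma)}\omega(\rho_{\lambda(\sigma)}).
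\]
Cancel $(q-1)^n$, let $N\to\infty$, and apply $\omega$.
\end{proof}

\begin{Rem}
The symmetry of $\csf_q(G)$ and $\LLT(G)$ was never assumed, so it follows from the proof. So does the relation $\LLT(G)[(q-1)X]=(q-1)^n\csf_q(G)$ of \cite{CM18}, because \eqref{eq:rhogf} says that $e_k[(q-1)X]=(q-1)\,\omega(\rho_k)$.
\end{Rem}

The induction relies on having a least vertex, which circular indifference graphs lack.

\begin{Question}
Is there a version of Proposition \ref{prop:main} for circular indifference graphs that recovers the expansion of \cite[Theorem B]{AD26}?
\end{Question}

\end{document}
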